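# Decoupling fields for fully coupled FBSDEs beyond the smallness condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fromm and Imkeller constructed decoupling fields for fully coupled forward-backward SDEs with random Lipschitz coefficients under the condition $L_\xi L_{\sigma,z}<1$. When the backward component is scalar, we replace this condition by uniform invertibility of $z\mapsto z-P\sigma(z)$ for $P$ in the convex hull of the gradients of $\xi$. The dimensions of the forward component and of the noise are arbitrary. For bounded data the new condition is necessary and sufficient for local well-posedness of all equations with given slopes. For systems we give a necessary and sufficient condition for local $L^p$ well-posedness. In terms of Lipschitz constants alone it reads $(p^*-1)L_\xi L_{\sigma,z}<1$, where $p^*=\max\{p,p/(p-1)\}$.

## 1. Introduction and results

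### 1.1 Setting

Let $W$ be a $d$-dimensional Brownian motion. Let $(\mathcal F_t)$ be the completed filtration generated by $W$ and an independent $\sigma$-field $\mathcal F_0$. We write $\mathbb E_t,\mathbb P_t$ for conditioning on $\mathcal F_t$. For $\Theta=(X,Y,Z)$ with values in $\mathbb R^n\times\mathbb R^m\times\mathbb R^{m\times d}$, consider

$$
dX_s=\mu(s,\Theta_s)\,ds+\sigma(s,\Theta_s)\,dW_s,\qquad dY_s=f(s,\Theta_s)\,ds+Z_s\,dW_s,\qquad Y_T=\xi(X_T).\tag{1}
$$

The coefficients $\mu,\sigma,f$ are progressive, and $\xi$ is $\mathcal F_T$-measurable in $\omega$. The standing assumptions are those of [8]:

* **(H1)** $\mu,\sigma,f$ are $L$-Lipschitz in each of $x,y,z$, with $L>0$, and $\xi$ is Lipschitz in $x$ uniformly in $\omega$.
* **(H2)** $\xi(0)$ and $\mu,\sigma,f$ at $(s,0,0,0)$ are bounded by a constant $c_0>0$.

We say that *the data are bounded* if, in addition, $\xi(x)$ and $f(s,x,0,0)$ are bounded by $c_0$. Even then $\mu$ and $\sigma$ may grow linearly. We write $L_\xi$ for the Lipschitz constant of $\xi$, and $L_{\sigma,z}$ for that of $\sigma$ in $z$.

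A *solution* on $[t,T]$ is a progressive triple satisfying (1), with $X,Y$ continuous and

$$
[\Theta]_{t,T}:=\sup_{[t,T]}|X|+\sup_{[t,T]}|Y|+\Big(\int_t^T|Z_s|^2ds\Big)^{1/2}<\infty\quad\text{a.s.}
$$

It is an *$L^p$ solution* if $[\Theta]_{t,T}\in L^p$.

A *decoupling field* on $[t_0,T]$ is an adapted random field $u$ with $u(T,\cdot)=\xi$ and the following property. For every $t\in[t_0,T]$ and every $\mathcal F_t$-measurable $\chi$, there is a solution with $X_t=\chi$ and $Y_s=u(s,X_s)$ a.s. for each $s$. Fields are identified up to modification. Fields on adjacent intervals can be concatenated [8, Lemma 1].

### 1.2 Known results

The main theorem of Fromm and Imkeller [8] assumes $L_\xi L_{\sigma,z}<1$. It gives a maximal interval carrying a unique decoupling field that is bounded at $x=0$ and has Lipschitz constant below $1/L_{\sigma,z}$. The associated solutions satisfy $L^2$ estimates. If the interval is not $[0,T]$, the Lipschitz constant tends to $1/L_{\sigma,z}$ at its left end. Later work has gone in three main directions.

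* **Dimension one.** For $n=m=d=1$, Ma, Wu, Zhang and Zhang [14] go beyond smallness. Their criteria keep $u_x$ and $(1-\sigma_zu_x)^{-1}$ bounded, using a scalar quadratic "characteristic BSDE". They leave higher dimensions open, since that equation then becomes a quadratic system.
* **Additional structure.** Higher-dimensional results are available under monotonicity conditions and their generalizations [16, 20], and for Markovian coefficients with nondegenerate noise [6, 13]. A transformation method is developed in [1]. The algebraic equation $z=P\sigma(z)$ appears in [12, 13].
* **$L^p$ theory.** For $p>2$, Yong [21, Theorem 2.3] proved local well-posedness if
$$\overline K_p^{1/p}\Big(\tfrac p{p-1}+2\underline K_p^{-1/p}\tfrac{2p-1}{p-1}\Big)L_\xi L_{\sigma,z}<1,$$
where $\underline K_p,\overline K_p$ are the Burkholder–Davis–Gundy (BDG) constants. This is also the condition used in [22]; see [19] for a different set of assumptions. Yong asked whether $L^2$ solutions are $L^p$ solutions for some $p>2$. Meng and Yang [15] answered this positively for sufficiently small $L_{\sigma,z}$.

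### 1.3 New results

For $P\in\mathbb R^{m\times n}$ put

$$
\kappa(P)=\inf_{s,\omega,x,y,\;z\ne z'}\frac{|z-z'-P(\sigma(s,x,y,z)-\sigma(s,x,y,z'))|}{|z-z'|},\qquad \mathcal O=\{P:\kappa(P)>0\}.
$$

The function $\kappa$ is $L$-Lipschitz, so $\mathcal O$ is open. It contains the open ball of radius $1/L_{\sigma,z}$.

Let $K\subset\mathbb R^{m\times n}$ be compact and convex. A random Lipschitz map $\varphi$ has *type $K$* if, a.s., $\varphi(x)-\varphi(x')\in K(x-x')$ for all $x,x'$. Let $K(\varphi)$ be the closed convex hull of the essential range of $D_x\varphi(\omega,x)$. Then $\varphi$ has type $K(\varphi)$. If $m=1$, then $\varphi$ has type $K$ if and only if $K(\varphi)\subset K$.

Let $\mathcal S$ be a compact set of linear maps $\mathbb R^{m\times d}\to\mathbb R^{n\times d}$. Equation (1) has *type $(K,\mathcal S)$* if $\xi$ has type $K$ and $\sigma(s,x,y,z)-\sigma(s,x,y,z')\in\mathcal S(z-z')$ for all arguments.

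A decoupling field on $[t,T]$ is *regular* if:

* $\sup_s\|u(s,0)\|_\infty<\infty$;
* $[t,T]$ is a finite union of closed intervals, on each of which the maps $u(s,\cdot)$ have a common type contained in $\mathcal O$.

A field on $(t_*,T]$ is regular if it is regular on every $[t,T]$ with $t>t_*$. The fields of [8] are regular.

**Theorem 1.** *Let $m=1$, and let $n,d$ be arbitrary. Assume (H1), (H2) and $K(\xi)\subset\mathcal O$.*

**(a)** *There is a regular decoupling field $u$ on an interval $I$, where $I=[0,T]$ or $I=(t_*,T]$ with $t_*<T$. In the second case, for each compact $Q\subset\mathcal O$,*
$$K(u(t,\cdot))\not\subset Q\quad\text{for all $t$ sufficiently close to $t_*$.}$$
*Every regular field on some $[t,T]$ extends to such a field. If $\mu,\sigma,f$ do not depend on $(x,y)$, one can take $I=[0,T]$.*

**(b)** *Let $u$ be a regular field on $[t,T]$. For each $\mathcal F_t$-measurable $\chi$ there is exactly one solution $\Theta^\chi$ with $X_t=\chi$ and $\sup_s\|Y_s-u(s,X_s)\|_\infty<\infty$. It satisfies $Y_s=u(s,X_s)$. There are constants $\alpha,C>0$ such that*
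$$\mathbb E_t\big[[\Theta^\chi-\Theta^{\chi'}]_{t,T}^\alpha\big]\le C|\chi-\chi'|^\alpha .$$

**(c)** *If the data are bounded, there is a field as in (a) that is bounded on every $[t,T]\subset I$. It is the only bounded decoupling field on such an interval. For each $t\in I$ and each initial value there is exactly one solution with $Y$ bounded. Moreover, $I$ is the union of all intervals $[t,T]$ that carry a bounded regular field.*

Thus the ball of radius $1/L_{\sigma,z}$ is replaced by $\mathcal O$, both in the hypothesis and in the blow-up criterion. For example, the theorem applies with no restriction on the size of the Lipschitz constants if $d=1$, each $\sigma^i$ is nonincreasing in $z$, and $\xi$ is nondecreasing in each coordinate.

The new hypothesis is sharp in the following sense. (A bounded $\xi$ of type $K$ exists only if $0\in K$.)

**Corollary 2.** *Let $m=1$ and $0\in K$. The following are equivalent.*

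1. *Every equation of type $(K,\mathcal S)$ with bounded data has, for $t$ close to $T$ and each initial value, exactly one solution on $[t,T]$ with $Y$ bounded.*
2. *The linear map $z\mapsto z-P(Sz)$ is invertible for all $P\in K$ and $S\in\mathcal S$.*

Section 6 shows that three natural strengthenings of Theorem 1 are false. One cannot take $\alpha=2$. Regular fields need not be unique for unbounded data. And (a) fails for $m=3$.

For general $m$ we characterize local $L^p$ well-posedness instead. Fix $1<p<\infty$. Let $C_p(K,\mathcal S)\le\infty$ be the best constant in

$$
\|N_1\|_p\le C\,\big\|\operatorname{dist}(N_1,KM_1)\big\|_p .\tag{2}
$$

Here $N=y+\int_0^\cdot Z\,dW$ ranges over the $\mathbb R^m$-valued $L^p$ martingales of the Brownian filtration on $[0,1]$, and $M=\int_0^\cdot S_sZ_s\,dW_s$ with $S$ any progressive $\mathcal S$-valued process. Write $|K|$ and $|\mathcal S|$ for the largest norm of an element.

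The data are *$p$-integrable* if $\xi(0)$, $\int_0^T(|\mu|+|f|)(s,0)\,ds$ and $(\int_0^T|\sigma(s,0)|^2ds)^{1/2}$ lie in $L^p$. Call (1) *$L^p$-well-posed on $[t_0,T]$* if each $t\in[t_0,T]$ and $\chi\in L^p(\mathcal F_t)$ give a unique $L^p$ solution $\Theta^{t,\chi}$, and, uniformly in $t$,

$$
\mathbb E_t\big[[\Theta^{t,\chi}-\Theta^{t,\chi'}]_{t,T}^p\big]\le C|\chi-\chi'|^p .\tag{3}
$$

**Theorem 3.** *Let $n,m,d$ be arbitrary.*

**(a)** *Suppose $C_p(K,\mathcal S)<\infty$. Every equation of type $(K,\mathcal S)$ with (H1) and $p$-integrable data is $L^p$-well-posed on $[(T-\delta)^+,T]$. Here $\delta>0$ depends only on $p,n,m,d,L$ and on upper bounds for $|K|$, $|\mathcal S|$ and $C_p(K,\mathcal S)$.*

*On the union $I_p$ of all intervals of $L^p$-well-posedness, $u(t,x)=Y_t^{t,x}$ is a decoupling field, Lipschitz in $x$. If $I_p\neq[0,T]$, then*
$$|K(u(t,\cdot))|+C_p\big(K(u(t,\cdot)),\mathcal S\big)\to\infty\quad\text{as }t\downarrow\inf I_p .$$

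**(b)** *Suppose $C_p(K,\mathcal S)=\infty$. Then there are an $\mathcal S$-valued progressive process $S$ and a $K$-valued random matrix $P$ such that for no $t\in[T/2,T)$ is*
$$dX=SZ\,dW,\quad dY=Z\,dW,\quad X_t=0,\quad Y_T=PX_T+\gamma$$
*uniquely solvable in $L^p$ for all $\gamma\in L^p$.*

**Corollary 4.**

**(i)** *Let $K$ and $\mathcal S$ be the closed operator-norm balls of radii $L_\xi$ and $L_{\sigma,z}$. Then $C_p(K,\mathcal S)<\infty$ if and only if*
$$(p^*-1)\,L_\xi L_{\sigma,z}<1 .$$

**(ii)** *Assume (H1), (H2) and $\ell:=L_\xi L_{\sigma,z}\in(0,1)$. For each $p<1+1/\ell$, the $L^2$ solution started from a point is an $L^p$ solution on short intervals. For every such $\ell$ this can fail at $p=1+1/\ell$.*

**(iii)** *$C_2(K,\mathcal S)<\infty$ if there is a quadratic form $Q$ on $\mathbb R^n\times\mathbb R^m$ such that, for all $P\in K$, $S\in\mathcal S$, $x\ne0$, $y$ and $z$,*
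$$Q(0,y)\le0,\qquad Q(x,Px)>0,\qquad \sum_{j=1}^dQ\big((Sz)e_j,ze_j\big)\le0 .$$

For $p=2$, part (i) is the condition of [8]. For $p>2$ it replaces Yong's constant by the optimal one. Part (iii) is a local version of Yong's bridge method [20]. It covers strictly monotone $\xi$ with oppositely monotone $\sigma$, through $Q=\langle Gx,y\rangle$. It also covers the case $n=m=d=1$ with $PS\neq1$ on $K\times\mathcal S$: take $Q=(y-ax)(bx-y)$, with $[a,b]$ slightly larger than $K$.

### 1.4 Method

The contraction argument of [2, 8] is not available in Theorem 1. Indeed, Example 2 satisfies its hypotheses although $C_p=\infty$ for every $p$. We define $u$ instead as the least initial value of a supersolution. A weak Harnack inequality shows that nearly minimal supersolutions stay nearly minimal. A logarithmic energy estimate then shows that they converge.

The definition of $u$ follows stochastic target problems [18], minimal supersolutions [7] and Perron's method (cf. [4]). The exponential transforms come from quadratic BSDEs [10]. Iterating a growth lemma is the idea of Krylov and Safonov [11]. Theorem 3 uses the method of continuation [16, 20].

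## 2. Three lemmas

In Sections 2 and 3, $m=1$ and $K\subset\mathcal O$ is compact and convex. Fix $R\ge1$ and $\kappa_0>0$ with $|P|\le R$ and $\kappa(P)\ge\kappa_0$ on $K$. A constant is *structural* if it depends only on $n,d,L,R,\kappa_0$. In these two sections $C,C_1,\dots$ are structural.

Let $K^a$ be the closed $a$-neighbourhood of $K$, and put
$$h(x)=\max_{P\in K}Px,\qquad r=\min\{1/2,\ \kappa_0/(4L)\}.$$
A map $\varphi$ has type $K$ if and only if $\varphi(x)-\varphi(x')\le h(x-x')$ for all $x,x'$.

On $K^{2r}$ we have $\kappa\ge\kappa_0/2$. Consequently, for $P\in K^{2r}$,

$$
z\mapsto z-P\sigma(s,x,y,z)\quad\text{is a bijection with Lipschitz inverse.}\tag{4}
$$

Indeed, its range is closed by the lower Lipschitz bound, and open by invariance of domain.

### 2.1 Supersolutions and increments

Let $\tau\le\tau'$ be stopping times. A *supersolution* on $[\tau,\tau']$ is a triple $\Theta$ that satisfies the forward equation and
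$$dY=f(s,\Theta)\,ds+Z\,dW-dA,$$
where $A$ is continuous, adapted and nondecreasing. No terminal condition is imposed yet.

For $\eta\ge0$, an *$\eta$-increment* is a pair of continuous semimartingales
$$dx=b\,ds+a\,dW,\qquad dy=c\,ds+z\,dW+dk,$$
with $k$ of finite variation, such that

$$
|a|+|b|+|c|+|z|\le C_1\big(|z-Pa|+|x|+|y|+\eta\big)\qquad\text{for all }P\in K^{2r}.\tag{5}
$$

We choose $C_1$ as follows. Let $b,a,c$ be the differences of $\mu,\sigma,f$ at two points whose difference is $(x,y,z)$. Then
$$|z-Pa|\ge\tfrac{\kappa_0}2|z|-(R+1)L(|x|+|y|).$$
Hence (5) holds with $\eta=0$ for a structural $C_1$. After enlarging $C_1$, it also holds with $\eta=c_0$ when $b,a,c$ are the values of $\mu,\sigma,f$ at $(x,y,z)$.

So the difference of two supersolutions is a $0$-increment, and $\pm(X,Y)$ is a $c_0$-increment for any supersolution. An $\eta$-increment is also an $\eta'$-increment for $\eta'\ge\eta$.

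### 2.2 A barrier

Let $U$ be a random vector with a fixed smooth even density supported in the unit ball of $\mathbb R^n$. For $v\ge0$ put $H(x,v)=\mathbb E\,h(x+vU)$. This function is convex and positively homogeneous. It is nondecreasing and $R$-Lipschitz in $v$. For $v>0$ it is smooth, with $\nabla_xH\in K$ and second derivatives bounded by $C/v$.

Let $\lambda\ge1$ be chosen below, and put $\delta=r/(2\lambda)$. All times in Sections 2 and 3 lie in $[(T-\delta)^+,T]$. Define

$$
\rho=\sqrt{|x|^2+\eta^2},\qquad g_\eta(s,x)=H\Big(x,\frac r{2R}\rho\Big)+\lambda(T-s)\rho .
$$

The function $g_0(s,\cdot)$ is convex and positively homogeneous, hence subadditive. Since $\lambda(T-s)\le r/2$,

$$
h(x)\le g_0(s,x)\le h(x)+r|x|,\qquad g_0\le g_\eta\le g_0+\eta/2 .\tag{6}
$$

For $\eta>0$ the function $g_\eta$ is smooth, and

$$
\nabla g_\eta\in K^r,\qquad |D^2g_\eta|\le C/\rho,\qquad \partial_sg_\eta=-\lambda\rho ,\tag{7}
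$$

with $C$ independent of $\lambda$.

Let $(x,y)$ be an $\eta$-increment with $\eta>0$. Put $q=y-g_\eta(s,x)$ and $\zeta=z-\nabla g_\eta\,a$. Itô's formula gives
$$dq=(\lambda\rho+e)\,ds+\zeta\,dW+dk,\qquad e=c-\nabla g_\eta\,b-\tfrac12\operatorname{tr}(aa^\top D^2g_\eta).$$
By (5) with $P=\nabla g_\eta$, we have $|a|+|b|+|c|\le C(|\zeta|+\rho+|q|)$. If $|q|\le2\eta$, it follows from (7) that
$$|e|\le C_2(\rho+|\zeta|^2/\eta),$$
where $C_2\ge1$ does not depend on $\lambda$. **We fix $\lambda=2C_2$.** Then $\delta\le1$ is structural, and

$$
dq=\zeta\,dW-\frac\lambda{2\eta}|\zeta|^2ds+F\,ds+dk,\qquad\text{where }F\ge0\text{ whenever }|q|\le2\eta.\tag{8}
$$

This computation remains valid on $[\tau,\tau']$ when $\eta>0$ is $\mathcal F_\tau$-measurable.

### 2.3 The lemmas

**Lemma 5 (maximum principle).** *Let $\eta_0\ge0$ be a constant, and let $(x,y)$ be an $\eta_0$-increment on $[\tau,T]$ with $k$ nondecreasing. Suppose that $y_T\le h(x_T)+\eta_0$, and that $y_s\le g_0(s,x_s)+\gamma$ on $[\tau,T]$ for a finite $\mathcal F_\tau$-measurable $\gamma$. Then $y_s\le g_0(s,x_s)+2\eta_0$ on $[\tau,T]$.*

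*Proof.* By restricting to the events $\{\gamma\le j\}$, we may assume that $\gamma$ is a constant larger than $2\eta_0$. Use (8) with $\eta=\gamma$. Then $q\le\eta$ and $q_T\le\eta_0$.

Let $\nu$ be a stopping time in $[\tau,T]$, and let $\nu'$ be the first time $s\ge\nu$ with $q_s\le\eta_0$. On $\{q_\nu>\eta_0\}$, the process $e^{\lambda q/\eta}$ is a bounded submartingale on $[\nu,\nu']$ with final value $e^{\lambda\eta_0/\eta}$. Hence that event is null.

So $q\le\eta_0$ throughout. By (6), the hypothesis then holds with $\gamma/2+\eta_0$ in place of $\gamma$. Iterating gives the claim. ∎

**Lemma 6 (tracking).** *Let $\Theta$ be a supersolution on $[\tau,\tau']$ with increasing process $A$. Let $\eta>0$ and $\chi'$ be $\mathcal F_\tau$-measurable. Let $q$ be a continuous semimartingale with*
$$|q|\le2\eta,\qquad dq=\zeta\,dW-\frac\lambda{2\eta}|\zeta|^2ds+dB,$$
*where $A-B$ is nondecreasing. Then there is a supersolution $\Theta'$ on $[\tau,\tau']$ with*

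$$
X'_\tau=\chi',\qquad Y'_s=Y_s+g_\eta(s,X'_s-X_s)+q_s .\tag{9}
$$

*If $\eta\ge c_0$, the conclusion also holds for $\Theta=0$ and $A=0$.*

*Proof.* For $x\in\mathbb R^n$ put $y=g_\eta(s,x)+q_s$ and $P=\nabla g_\eta(s,x)$. By (4) there is a unique $z=z(s,x)$ such that
$$z-Pa=\zeta_s,\qquad\text{where } a=\sigma(s,\Theta_s+(x,y,z))-\sigma(s,\Theta_s).$$
It is progressive. Let $b,c$ be the corresponding differences of $\mu,f$. In the case $\Theta=0$, omit the subtracted terms in $a,b,c$. By (5),
$$|a|+|b|+|c|+|z|\le C(|\zeta_s|+|x|+\eta).$$

For a second point $\bar x$ we have $(z-\bar z)-P(a-\bar a)=(P-\bar P)\bar a$. So (5) and (7) give
$$|a-\bar a|+|b-\bar b|\le C(1+|\bar a|/\eta)\,|x-\bar x| .$$
Thus $a$ and $b$ have linear growth and are locally Lipschitz in $x$, with constants that are a.s. square integrable in time. Under these conditions the SDE
$$dx=b(s,x)\,ds+a(s,x)\,dW,\qquad x_\tau=\chi'-X_\tau,$$
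has a unique nonexploding strong solution [17, Theorem 3.1.1].

Put $\Theta'=\Theta+(x,y,z)$ along this solution. The forward equation holds. By Itô's formula, $y$ has martingale part $\int(Pa+\zeta)\,dW=\int z\,dW$. Hence $dy=c\,ds+z\,dW+dk$ for some continuous $k$ of finite variation. Comparing (8) with the assumed dynamics of $q$ gives $dk=dB-F\,ds\le dB$. Therefore $A'=A-k$ is nondecreasing, and $\Theta'$ is a supersolution. ∎

**Lemma 7 (energy estimate).** *There is a structural $\alpha\in(0,1]$ with the following property. Let $\eta>0$ be a constant and $\nu\ge t$ a stopping time. Let $(x,y)$ be an $\eta$-increment on $[t,\nu]$ such that*
$$-g_0(s,-x_s)-\eta\le y_s\le g_0(s,x_s)+\eta,\qquad\int_t^\nu|dk|\le2\eta .$$
*Then $\mathbb E_t\big[[(x,y,z)]_{t,\nu}^\alpha\big]\le C(|x_t|+\eta)^\alpha$.*

*Proof.* Define
$$G(x)=g_\eta(T,x)+r\rho+\eta,\qquad w(x)=G(x)+G(-x),\qquad\vartheta(x,y)=\frac{y+G(-x)}{w(x)} .$$
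By (6) and (7), we have $G\ge g_0(s,\cdot)+\eta$, $\nabla G\in K^{2r}$ and $2r\rho\le w\le C\rho$. So $0\le\vartheta\le1$ and $|y|\le C\rho$ along the process.

In the region $0\le\vartheta\le1$, the second derivatives of $\vartheta$ are bounded by $C/\rho^2$, and
$$\partial_y\vartheta=\frac1w,\qquad\nabla_x\vartheta=-\frac Pw,\qquad P:=\vartheta\,\nabla G(x)+(1-\vartheta)\,\nabla G(-x).$$
By convexity, $P\in K^{2r}$. Put $\zeta=(z-Pa)/w$. Then (5) gives

$$
|a|+|b|+|c|+|z|\le C\rho\,(1+|\zeta|).\tag{10}
$$

Therefore
$$d\vartheta=\zeta\,dW+e\,ds+dk/w,\qquad |e|\le C_3(1+|\zeta|^2),\qquad \int_t^\nu|dk|/w\le1/r .$$

Let $\beta=2C_3+2$. Apart from the $dk$ term, the drift of the bounded process $e^{\beta\vartheta}$ is at least $\beta e^{\beta\vartheta}(|\zeta|^2-C_3)$. After localization we obtain
$$\mathbb E_\tau\int_\tau^\nu|\zeta|^2ds\le C_4\qquad\text{for all stopping times }\tau\in[t,\nu].$$
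Put $J=\int_t^\nu|\zeta|^2ds$. The energy inequalities [9] give $\mathbb E_tJ^j\le j!\,C_4^j$ for all $j$, so $\mathbb E_te^{J/(2C_4)}\le2$.

Now apply Itô's formula to $\log\rho_s$, where $\rho_s=(|x_s|^2+\eta^2)^{1/2}$, and let $N$ be its martingale part. By (10), its drift and $d\langle N\rangle/ds$ are bounded by $C(1+|\zeta|^2)$. Hence
$$\rho_s\le\rho_t\,e^{C(1+J)}\,\mathcal E(N)_s ,$$
where $\mathcal E(N)$ is the stochastic exponential started at time $t$. Using (10) once more,
$$[(x,y,z)]_{t,\nu}\le C\rho_t\,e^{CJ}\sup_s\mathcal E(N)_s .$$
The maximal inequality for nonnegative supermartingales gives $\mathbb E_t\sup_s\mathcal E(N)_s^{1/2}\le2$. For small $\alpha$ the claim follows by Cauchy–Schwarz. ∎

## 3. Construction of the decoupling field

**Proposition 8.** *Assume (H1), (H2), and let $\xi$ have type $K$. Then there is a regular decoupling field $u$ on $[(T-\delta)^+,T]$, and each $u(s,\cdot)$ has type $K^r$. If the data are bounded, $u$ is bounded. If $\mu,\sigma,f$ do not depend on $(x,y)$, each $u(s,\cdot)$ has type $K$.*

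### Step 1: admissible supersolutions

Define a floor by $\underline u=0$ if the data are bounded, and by $\underline u(s,x)=-g_0(s,-x)$ otherwise. In both cases

$$
\underline u(s,x')-\underline u(s,x)\le g_0(s,x'-x).\tag{11}
$$

In the second case this is subadditivity. In the first case it holds because boundedness of $\xi$ forces $h\ge0$.

A supersolution on $[\tau,T]$ is *admissible* if $Y_T\ge\xi(X_T)$ and

$$
Y_s\ge\underline u(s,X_s)-\gamma\quad\text{on }[\tau,T]\tag{12}
$$

for some finite $\mathcal F_\tau$-measurable $\gamma$. We claim that (12) then holds with one deterministic constant $\gamma_0$, the same for all admissible supersolutions.

For the floor $-g_0(s,-x)$, apply Lemma 5 to $(-X,-Y)$ with $k=A$ and $\eta_0=c_0$. Its terminal hypothesis holds because $-\xi(x)\le h(-x)+c_0$. This gives $\gamma_0=2c_0$.

For bounded data, let $\bar y$ solve $\bar y'=-(c_0+L\bar y)$ with $\bar y(T)=c_0$, and put $\tilde Y=Y+\bar y$. Where $\tilde Y<0$, its drift is at most $L|\tilde Y|+L|Z|$. By Itô's formula, $e^{(2L+L^2)s}(\tilde Y_s^-)^2$ is a local submartingale. It is bounded on each event $\{\gamma\le j\}$ and vanishes at $T$. So $Y\ge-\bar y$, and the claim follows.

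By (9) and (11), tracking an admissible supersolution preserves (12). If $\tau'=T$ and $q_T\ge0$, the result is admissible, because
$$Y'_T\ge\xi(X_T)+h(X'_T-X_T)\ge\xi(X'_T).$$

### Step 2: the value

For a stopping time $\tau$ and an $\mathcal F_\tau$-measurable $\chi$, put
$$V(\tau,\chi)=\operatorname*{ess\,inf}\{Y_\tau:\ \Theta\text{ admissible on }[\tau,T],\ X_\tau=\chi\}.$$
Clearly $V(T,\chi)=\xi(\chi)$. Lemma 6 with $\Theta=0$ and $q=\eta=c_0$ gives an admissible supersolution with $Y=g_{c_0}(s,X)+c_0$. Hence

$$
\underline u(\tau,\chi)-\gamma_0\le V(\tau,\chi)\le g_0(\tau,\chi)+2c_0 .\tag{13}
$$

For bounded data, the choice $Y=\bar y$, $Z=0$ is admissible too, so $V$ is bounded.

Tracking with $q=0$ and letting $\eta\downarrow0$ gives

$$
V(\tau,\chi')-V(\tau,\chi)\le g_0(\tau,\chi'-\chi).\tag{14}
$$

Choose versions of $V(t,x)$ for rational $x$ and extend them by continuity. This defines $u(t,x)$. By (6) and (14), $u(t,\cdot)$ has type $K^r$. Applying (14) to $\chi$ and to each rational point shows that $V(t,\chi)=u(t,\chi)$.

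We shall also use the following fact.

**(A)** *If $v>V(\tau,\chi)$ is $\mathcal F_\tau$-measurable, some admissible supersolution has $(X_\tau,Y_\tau)=(\chi,v)$.*

Indeed, the essential infimum is the infimum of a countable subfamily. Pasting along an $\mathcal F_\tau$-measurable partition gives an admissible $\Theta$ with $Y_\tau<v$. Now track it with $\chi'=\chi$, $\eta=v-Y_\tau$ and $q\equiv\eta-g_\eta(\tau,0)\in[\eta/2,\eta]$.

### Step 3: a weak Harnack inequality

Let $\Theta$ be admissible on $[t,T]$, with $A_t=0$. For a stopping time $\nu\ge t$ define the *slack*
$$D_\nu=\big(Y_\nu-V(\nu,X_\nu)\big)+A_\nu .$$
Both summands are nonnegative, since the restriction of $\Theta$ to $[\nu,T]$ is admissible. Define $\theta\in(0,1)$ by
$$1-(1-e^{-\lambda})\theta=e^{-3\lambda/4}.$$

**Lemma 9.** *Let $t\le\nu\le\nu'\le T$ be stopping times, let $\eta>0$ be a constant, and let $j\ge1$. Then*
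$$D_\nu\ge8^{-j}\eta\quad\text{a.s. on }\ \{\mathbb P_\nu(D_{\nu'}\ge\eta)\ge\theta^j\}.$$

*Proof.* Put $E=\{D_{\nu'}\ge\eta\}$.

*The case $j=1$.* On $[\nu,\nu']$ let
$$q_s=\frac\eta\lambda\log\mathbb E_s\big[e^{-\lambda1_E}\big]+A_s\wedge\eta+\frac\eta8 .$$
The first term lies in $[-\eta,0]$. By martingale representation, $q$ satisfies the hypotheses of Lemma 6 with $B=A\wedge\eta$. Track $\Theta$ starting from $X'_\nu=X_\nu$.

By the definition of $E$,
$$Y_{\nu'}-V(\nu',X_{\nu'})+A_{\nu'}\wedge\eta\ge\eta1_E .$$
So (9) and (14) give
$$Y'_{\nu'}\ge V(\nu',X_{\nu'})+g_0(\nu',X'_{\nu'}-X_{\nu'})+\eta/8>V(\nu',X'_{\nu'}).$$
By (A), $\Theta'$ can be continued to time $T$. The continuation satisfies (12) with the constant $\gamma_0$, so the whole triple is admissible on $[\nu,T]$. Therefore, on $\{\mathbb P_\nu(E)\ge\theta\}$,
$$V(\nu,X_\nu)\le Y'_\nu\le Y_\nu+\frac\eta2-\frac{3\eta}4+A_\nu+\frac\eta8 .$$
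This says that $D_\nu\ge\eta/8$.

*From $j$ to $j+1$.* Let $\pi_s=\mathbb P_s(E)$. This is a continuous martingale with $\pi_{\nu'}\in\{0,1\}$. Put
$$\nu_1=\inf\{s\ge\nu:\pi_s\ge\theta\}\wedge\nu',\qquad E_1=\{\pi_{\nu_1}\ge\theta\}.$$
By the case $j=1$, we have $D_{\nu_1}\ge\eta/8$ on $E_1$.

On $\{\pi_\nu<\theta\}$ we have $\pi_{\nu_1}=\theta1_{E_1}$. It follows that $\mathbb P_\nu(E_1)=\min\{1,\pi_\nu/\theta\}$. Hence $\mathbb P_\nu(D_{\nu_1}\ge\eta/8)\ge\theta^j$ on $\{\pi_\nu\ge\theta^{j+1}\}$. Apply the induction hypothesis to $\nu$, $\nu_1$ and $\eta/8$. ∎

### Step 4: minimizing sequences converge

Fix $t$ and $\chi$. By (A), there are admissible $\Theta^i$ with $X^i_t=\chi$ and $Y^i_t=u(t,\chi)+1/i$. Their slacks satisfy $D^i_t=1/i$. By Lemma 9, if $1/i<8^{-j}\eta$, then $\mathbb P(D^i_\nu\ge\eta)\le\theta^j$ for every stopping time $\nu$. Thus

$$
\sup_\nu\mathbb P(D^i_\nu\ge\eta)\to0\quad\text{as }i\to\infty,\text{ for every }\eta>0.\tag{15}
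$$

Fix $\eta>0$ and $i,j>1/\eta$. Put $(x,y,z)=\Theta^i-\Theta^j$. Let $\nu$ be the first time at which one of the four continuous processes
$$y_s-g_0(s,x_s),\qquad -y_s-g_0(s,-x_s),\qquad A^i_s,\qquad A^j_s$$
reaches $\eta$, and let $\nu=T$ if none does. By (14) and $Y^j_\nu\ge V(\nu,X^j_\nu)$,
$$y_\nu-g_0(\nu,x_\nu)\le Y^i_\nu-V(\nu,X^i_\nu)\le D^i_\nu .$$
The same holds with $i$ and $j$ exchanged. Hence
$$\{\nu<T\}\subset\{D^i_\nu\ge\eta\}\cup\{D^j_\nu\ge\eta\}.$$

Lemma 7 applies on $[t,\nu]$, with $x_t=0$ and $k=A^j-A^i$. Together with (15), it gives
$$\limsup_{i,j\to\infty}\mathbb P\big([\Theta^i-\Theta^j]_{t,T}>\varepsilon\big)\le C(\eta/\varepsilon)^\alpha\qquad\text{for every }\varepsilon>0.$$
Since $\eta$ is arbitrary, there is a triple $\Theta$ with $[\Theta^i-\Theta]_{t,T}\to0$ in probability.

By (15), $A^i_T\to0$ in probability, and $Y^i_s-u(s,X^i_s)\to0$ in probability for each $s\le T$. The coefficients are Lipschitz, so all integrals in (1) converge uniformly in probability. Thus $\Theta$ solves (1), with $X_t=\chi$ and $Y_s=u(s,X_s)$. So $u$ is a decoupling field. It is regular by (13) and because $K^r\subset\mathcal O$.

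Finally, suppose that $\mu,\sigma,f$ do not depend on $(x,y)$. If $\Theta$ is admissible and $v\in\mathbb R^n$, then $(X+v,Y+h(v),Z)$ is admissible. So $u(t,x+v)\le u(t,x)+h(v)$, and $u(t,\cdot)$ has type $K$. This proves Proposition 8. ∎

## 4. Proofs of Theorem 1 and Corollary 2

**Theorem 1(a).** Start with a regular field $u_0$ on $[t_0,T]$, for instance $t_0=T$ and $u_0=\xi$. Suppose that $u_j$ on $[t_j,T]$ has been chosen. If it has a regular extension to $[0,T]$, we are done.

Otherwise, let $e_j$ be the infimum of the left endpoints of its regular extensions. By Proposition 8, $e_j<t_j$. Choose a regular extension $u_{j+1}$ with left endpoint $t_{j+1}<\min\{t_j,e_j+2^{-j}\}$.

If this procedure never stops, it defines a regular field $u$ on $(t_*,T]$, where $t_*=\lim t_j$. Also $e_j\ge t_*-2^{-j}$.

Let $Q\subset\mathcal O$ be compact. In Proposition 8, one length $\delta_Q$ works for all compact convex $K\subset Q$. Suppose that $K(u(t,\cdot))\subset Q$ for some $t\in(t_*,t_j]$. Then $u_j$ has a regular extension to $[(t-\delta_Q)^+,T]$. The left endpoint is not $0$, so
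$$t_*-2^{-j}\le e_j\le t_j-\delta_Q .$$
This is false for large $j$, which proves the blow-up criterion.

If the coefficients do not depend on $(x,y)$, Proposition 8 preserves the type. So finitely many steps of equal length reach time $0$.

**Theorem 1(b).** Existence is part of the definition of a decoupling field. Choose a partition $t=s_0<\dots<s_N=T$ such that, on $[s_{i-1},s_i]$, the field has one type $K_i\subset\mathcal O$ and $s_i-s_{i-1}$ is at most the corresponding $\delta$. On that interval we use Section 2 with $(K_i,s_i)$ in place of $(K,T)$.

Let $\Theta'$ be a solution with $|Y'_s-u(s,X'_s)|\le\gamma$ for a constant $\gamma$. Suppose that $Y'_{s_i}=u(s_i,X'_{s_i})$, which is true for $i=N$. Fix $v\in[s_{i-1},s_i]$, and let $\Theta$ be a solution with $X_v=X'_v$ and $Y_s=u(s,X_s)$.

Both pairs $(x,y)=\pm(X'-X,Y'-Y)$ satisfy $y\le h(x)+\gamma$ on $[v,s_i]$, and $y\le h(x)$ at time $s_i$. Lemma 5 with $\eta_0=0$ gives $\pm(Y'_v-Y_v)\le g_0(v,0)=0$. By backward induction, $Y'_s=u(s,X'_s)$ for all $s\in[t,T]$.

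Now take two solutions that satisfy the decoupling condition. Their difference satisfies $-h(-x)\le y\le h(x)$ on $[s_{i-1},s_i]$. So Lemma 7 applies there for every $\eta>0$, and we let $\eta\downarrow0$. By Jensen's inequality we may use the smallest of the $N$ exponents on every interval. The tower property then gives the stated estimate. Taking $\chi=\chi'$ gives uniqueness.

**Theorem 1(c).** Run the proof of (a) within the class of bounded regular fields, which Proposition 8 preserves. If $u$ and $Y$ are bounded, so is $Y_s-u(s,X_s)$. Thus both uniqueness statements follow from (b).

Suppose $I=(t_*,T]$. A bounded regular field on $[t_*,T]$ would agree with $u$ on $I$. Its finitely many types would lie in one compact subset of $\mathcal O$, contradicting the blow-up criterion. ∎

**Corollary 2.** If statement 2 holds, compactness of $K\times\mathcal S$ gives $K\subset\mathcal O$, and Theorem 1(c) applies.

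Conversely, suppose $z_0=P(Sz_0)$ with $z_0\ne0$. Take $\mu=f=0$, $\sigma=Sz$ and $\xi(x)=(Px\wedge1)\vee(-1)$. This equation has type $(K,\mathcal S)$, since $0\in K$. Starting from $X_t=0$, one solution is $\Theta=0$. A second is obtained by starting from $Y_t=0$, taking $Z=z_0$ until $|Y|$ reaches $1$, and taking $Z=0$ afterwards. Indeed, along it $Y=PX$ and $|Y|\le1$. So uniqueness fails for every $t<T$. ∎

## 5. Systems

### Proof of Theorem 3(a)

Fix $P_0\in K$, and let $T-t\le\delta\le1$. For $\theta\in[0,1]$ consider

$$
\begin{aligned}
dX&=(\theta\mu(s,\Theta)+b)\,ds+\sigma(s,\theta X+U,\theta Y+V,Z)\,dW,& X_t&=\chi,\\
dY&=(\theta f(s,\Theta)+c)\,ds+Z\,dW,& Y_T&=\theta\xi(X_T)+(1-\theta)P_0X_T+\gamma .
\end{aligned}\tag{$E_\theta$}
$$

The input is $\Phi=(\chi,\gamma,U,V,b,c)$, where $U,V,b,c$ are progressive. Let $\|\Phi\|$ be the $L^p$ norm of
$$|\chi|+|\gamma|+\sup|U|+\sup|V|+\int_t^T(|b|+|c|)\,ds .$$

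*A priori estimate.* Let $(x,y,z)$ be the difference of two $L^p$ solutions of $(E_\theta)$ whose inputs differ by $\Delta\Phi$. Let $\mathcal N$ be the $L^p$ norm of $[(x,y,z)]_{t,T}$.

By measurable selection there is a progressive $\mathcal S$-valued process $S$ such that the difference of the two forward diffusion coefficients is $Sz$, up to an error of at most $L(|x|+|y|+|\Delta U|+|\Delta V|)$. Put
$$M=\int_t^\cdot Sz\,dW,\qquad N=y_t+\int_t^\cdot z\,dW .$$
The BDG inequality gives
$$\big\|\sup|x-M|+\sup|y-N|\big\|_p\le C\big(\sqrt\delta\,\mathcal N+\|\Delta\Phi\|\big).$$

By convexity of $K$, we have $y_T-\Delta\gamma\in Kx_T$. So $\|\operatorname{dist}(N_T,KM_T)\|_p$ obeys a bound of the same form. Inequality (2) applies to $(M,N)$, by conditioning on $\mathcal F_t$ and Brownian scaling. Hence $\|N_T\|_p$ obeys such a bound too.

By the Doob and BDG inequalities, $\|N_T\|_p$ controls the $L^p$ norms of $\sup|N|$, $(\int|z|^2ds)^{1/2}$ and $\sup|M|$. Thus $\mathcal N\le C(\sqrt\delta\,\mathcal N+\|\Delta\Phi\|)$. For small $\delta$ we obtain

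$$
\mathcal N\le C\|\Delta\Phi\|,\qquad\text{uniformly in }\theta\text{ and }t.\tag{16}
$$

*The case $\theta=0$.* Inequality (2), with $y=0$ and constant $Z,S$, shows that $z\mapsto z-P_0(Sz)$ is injective for each $S\in\mathcal S$. By compactness, $\kappa(P_0)>0$. So (4) holds for $P_0$, with the same proof.

Solve $d\tilde Y=(c-P_0b)\,ds+\tilde Z\,dW$, $\tilde Y_T=\gamma$, by martingale representation. Define $Z$ by $Z-P_0\sigma(s,U,V,Z)=\tilde Z$. Define $X$ by the forward equation, and put $Y=\tilde Y+P_0X$. This is an $L^p$ solution of $(E_0)$.

*Continuation.* Suppose that $(E_\theta)$ is solvable for all inputs. Map a triple $\Theta$ to the solution of $(E_\theta)$ with input
$$\Phi+\varepsilon\big(0,\ \xi(X_T)-P_0X_T,\ X,\ Y,\ \mu(\cdot,\Theta),\ f(\cdot,\Theta)\big).$$
By (16), this map is a contraction for $0\le\varepsilon\le\varepsilon_0$, with $\varepsilon_0>0$ independent of $\theta$. Its fixed point solves $(E_{\theta+\varepsilon})$. Finitely many steps reach $\theta=1$, so (1) has a unique $L^p$ solution.

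For $E\in\mathcal F_t$, the solution started from $1_E\chi+1_{E^c}\chi'$ is $1_E\Theta^{t,\chi}+1_{E^c}\Theta^{t,\chi'}$. So (16) implies (3).

*The field.* On any interval of well-posedness, (3) gives $|Y^{t,\chi}_t-Y^{t,\chi'}_t|\le C|\chi-\chi'|$. Hence $u(t,\cdot)$ has a Lipschitz version, and $Y^{t,\chi}_t=u(t,\chi)$. Uniqueness on $[s,T]$ gives $Y_s=u(s,X_s)$. Nonintegrable $\chi$ are handled by pasting over the events $\{j\le|\chi|<j+1\}$.

Suppose that the limit asserted in (a) fails along a sequence $t_j\downarrow\inf I_p$. The problems with terminal time $t_j$ and terminal condition $u(t_j,\cdot)$ are then well-posed on $[(t_j-\delta)^+,t_j]$, for one $\delta>0$. Existence, uniqueness and (3) all pass to the concatenated interval $[(t_j-\delta)^+,T]$. For large $j$ this contradicts the definition of $I_p$. ∎

### Proof of Theorem 3(b)

Choose times $T/2\le t_j<T$ with $t_j\uparrow T$, and disjoint events $E_j\in\mathcal F_{T/2}$ of positive probability. Choose $(y^j,Z^j,S^j)$ violating (2) with $C=j$. Rescale this example to $[t_j,T]$, so that it is driven by the increments of $W$ after $t_j$. Put $Z^j=0$ before $t_j$.

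On $E_j$, let $S=S^j$ on $[t_j,T]$, and let $P\in K$ be a measurable minimizer of $|N^j_T-PM^j_T|$. Elsewhere use fixed elements of $\mathcal S$ and $K$.

For $t\in[T/2,T)$, unique solvability for all $\gamma$ means that the bounded linear operator
$$(Y_t,Z)\mapsto Y_t+\int_t^TZ\,dW-P\int_t^TSZ\,dW$$
is a bijection onto $L^p(\mathcal F_T)$. By the open mapping theorem it would then be bounded below. The inputs $1_{E_j}(y^j,Z^j)$ with $t_j\ge t$ show that it is not. ∎

### Proof of Corollary 4

**(i)** Put $\ell=L_\xi L_{\sigma,z}$. Here $\operatorname{dist}(y,Kx)=(|y|-L_\xi|x|)^+$.

Burkholder's inequality ([5]; see [3] for continuous time) states the following. If $M,N$ are continuous martingales with values in Euclidean spaces, $|M_0|\le|N_0|$, and $\langle N\rangle-\langle M\rangle$ is nondecreasing, then $\|M_1\|_p\le(p^*-1)\|N_1\|_p$. In our setting it gives
$$\|N_1\|_p\le\|\operatorname{dist}(N_1,KM_1)\|_p+\ell(p^*-1)\|N_1\|_p .$$
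This proves sufficiency.

For necessity we use a Brownian version of Burkholder's extremal example. By scaling, and by using only one coordinate, we may assume $n=m=d=1$, $L_{\sigma,z}=1$ and $L_\xi=\ell$. Let $B$ be a Brownian motion with local time $\Lambda$ at $0$. For $k>0$ put
$$U=1-\int_0^\cdot\operatorname{sgn}(B)\,dB=1+\Lambda-|B|,\qquad\tau=\inf\{s:|B_s|=kU_s\}.$$
Thus $\tau$ is the first time that $|B|=\frac k{1+k}(1+\Lambda)$. In the local time scale, excursions of $|B|$ reach height $a$ at rate $1/a$. Hence
$$\mathbb P(\Lambda_\tau>a)=\exp\Big(-\int_0^a\frac{1+k}{k(1+v)}\,dv\Big)=(1+a)^{-1-1/k}.$$
Up to time $\tau$ we have $U>0$ and $U+|B|=1+\Lambda$. So the stopped martingales are bounded in $L^p$ if $p<1+1/k$, while $B_\tau\notin L^p$ if $p\ge1+1/k$. We place them on $[0,1]$ by setting $B_{s/(1-s)}=\int_0^s(1-v)^{-1}dW_v$.

* Let $p\ge2$ and $\ell(p-1)\ge1$. Take $k=\ell$, and let $(M,N)=(U-1,B)$, stopped at $\tau\wedge j$. The distance in (2) is at most $\ell$. By Fatou's lemma, $\|N_1\|_p\to\infty$ as $j\to\infty$.
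* Let $p<2$ and $\ell>p-1$. Take $k=1/\ell$, and let $(M,N)=(B,U)$, stopped at $\tau$. These are nonzero $L^p$ martingales, and the distance in (2) is zero.
* Let $p<2$ and $\ell=p-1$. Since $\|M_1\|_p\le C\|N_1\|_p$, validity of (2) for $\ell$ would imply its validity for a slightly larger $\ell$. This contradicts the previous case.

**(ii)** The positive statement follows from (i), Theorem 3 and uniqueness in $L^2$. For sharpness, take $k=\ell$ above. The time-changed stopped pair $(X,Y)=(U,B)$ solves (1) with
$$X_0=1,\qquad\mu=f=0,\qquad\sigma=-\operatorname{sgn}(B)\,z,\qquad\xi(x)=\ell\operatorname{sgn}(B_\tau)\,x .$$
It is an $L^p$ solution exactly when $p<1+1/\ell$. The example can be rescaled to any time interval.

**(iii)** By Itô's formula, $\mathbb E\,Q(M_1,N_1)\le Q(0,y)\le0$. The form $Q$ is positive at the nonzero points of the closed cone $\{(x,y):y\in Kx\}$. By homogeneity and compactness there are $c,C>0$ with
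$$Q(x,y)\ge c|y|^2-C\operatorname{dist}(y,Kx)^2 .$$
Taking expectations gives (2) for $p=2$. ∎

## 6. The limits of Theorem 1

In all three examples, $\mu=f=0$ and $T=1$.

**Example 1: $L^2$ estimates fail.** Let $n=m=1$, $d=2$ and $\sigma(z_1,z_2)=(z_2,-z_1)$. Then $\kappa(P)=\sqrt{1+P^2}$. So Theorem 1 gives a regular field on $[0,1]$ for every Lipschitz $\xi$ with $\xi(0)$ bounded, whereas [8] requires $L_\xi<1$.

Fix $0<a<\pi/2$. Let $\Gamma_s=\int_0^s(1-v)^{-1}d(W^1+iW^2)_v$, stopped when $|\operatorname{Im}\Gamma|$ reaches $a$. By Itô's formula, the process
$$X_s+iY_s=\chi\, e^{\Gamma_s}/\operatorname{Re}e^{\Gamma_t}$$
satisfies both differential equations in (1). Hence $u(s,x)=x\tan\operatorname{Im}\Gamma_s$ is a regular field for $\xi=u(1,\cdot)$, and $L_\xi=\tan a$.

Starting from $X_0=1$, we get
$$\mathbb E|X_1|^p=(\cos a)^p\,\mathbb E\,e^{p^2\tau_a/2},$$
where $\tau_a$ is the exit time of a Brownian motion from $(-a,a)$. This is infinite when $pa\ge\pi/2$. So the $L^2$ estimates of [8] fail here as soon as $L_\xi\ge1$.

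**Example 2: nonuniqueness for unbounded data.** Let $n=m=1$ and $d=3$, and write $z$ as a column vector. Define the matrix $J$ by $Je_1=e_2$, $Je_2=e_3$ and $Je_3=0$. Put $v=(e_1+e_3)/\sqrt2$, so that $v\cdot Jv=0$ and $v\cdot J^2v=1/2$. Define
$$B_s=\tfrac\pi2\,\mathbb E_s[\operatorname{sgn}(v\cdot W_1)],\qquad\varphi(b)=b+\tfrac12\cos b,\qquad c_s=1/\varphi'(B_s).$$
Then $dB=\beta\,v\cdot dW$ for a scalar process $\beta$. Take
$$\sigma(s,z)=S_sz,\qquad S_s=c_sJ-B_sc_s^2J^2,\qquad\xi(x)=B_1x .$$
The matrices $S_s$ are bounded and nilpotent, so $\mathcal O=\mathbb R$. For real $P$,
$$S(\mathrm{Id}-PS)^{-1}=cJ+(P-B)c^2J^2 .$$

Given a smooth function $\psi$, put
$$Z=X\,(\mathrm{Id}-\psi(B)S)^{-1}\psi'(B)\beta v,$$
and solve the resulting linear forward equation for $X$. By Itô's formula, $Y=\psi(B)X$ satisfies
$$dY=Z\cdot dW+\tfrac12X\beta^2\big[\psi''(B)+c^2\psi'(B)^2(\psi(B)-B)\big]ds .$$
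The bracket vanishes both for $\psi(b)=b$ and for $\psi=\varphi$. Also $\varphi(B_1)=B_1$. Thus
$$u(s,x)=B_sx\qquad\text{and}\qquad\tilde u(s,x)=\varphi(B_s)x$$
are regular decoupling fields for the same equation. They differ at every $s<1$.

Let $K=[-\pi/2,\pi/2]$, and let $\mathcal S$ be the closed range of $S$. We claim that $C_p(K,\mathcal S)=\infty$ for every $p$. Suppose otherwise. Both solutions started from $X_0=1$ satisfy $Y\in KX$ at all times. Applying (2) to $(X-1,Y)$, stopped along a localizing sequence, shows that both are $L^p$ solutions. Applying (2) to their difference then shows that they coincide, a contradiction.

Nevertheless, for this $\sigma$ and every bounded Lipschitz $\xi$, Theorem 1 gives a unique solution on $[0,1]$ with $Y$ bounded.

**Example 3: invertibility does not suffice for systems.** Let $n=m=3$, $d=2$ and $\sigma=z$. Then $\mathcal O=\{P:\det(\mathrm{Id}-P)\ne0\}$. Let $v_1,v_2,v_3\in\mathbb R^2$ be unit vectors with sum zero, and put
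$$G_i=\begin{pmatrix}\mathrm{Id}-v_iv_i^\top&-v_i\\ v_i^\top&1\end{pmatrix}.$$

By the Schur complement formula, a convex combination of the $G_i$ has determinant $\det(\mathrm{Id}-\Sigma)$. Here $\Sigma$ is the covariance matrix of the corresponding law on $\{v_1,v_2,v_3\}$. No two of the $v_i$ are antipodal, so $\Sigma<\mathrm{Id}$. Hence every convex combination is invertible. On the other hand, $G_i^{-1}e_3=(v_i,0)$, so the matrix $\bar G=\frac13\sum_iG_i^{-1}$ is singular.

Divide the plane into three sectors of angle $2\pi/3$. Put $G=G_i$ when $W_1$ lies in the $i$th sector, and let $\xi(x)=(\mathrm{Id}-G)x$. Then $K(\xi)\subset\mathcal O$.

Suppose there is a regular field on $[t,1]$, where $0<t<1$. Regularity gives $|x-u(s,x)|\ge c|x|-C$ for some $c>0$. Along a decoupled solution started from $x$, the process $X-Y$ is constant in time. So $X$ is a bounded martingale, and $GX_1=x-u(t,x)$. Therefore
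$$x=\mathbb E_t[G^{-1}]\,(x-u(t,x)).$$
Take for $x$ a unit vector orthogonal to the range of $\bar G$. Then $1\le C\,|\mathbb E_t[G^{-1}]-\bar G|$ a.s. But $\mathbb E_t[G^{-1}]$ is a continuous function of $W_t$ that equals $\bar G$ at $W_t=0$. This is a contradiction, so no regular field exists on any interval of positive length.
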